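\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Flatness of Poisson pairs of arbitrary corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flat Poisson pair has the same Jordan--Kronecker type at all points. For pairs with this property, of any corank and with Jordan blocks allowed, we prove that flatness is equivalent to the solvability, at each point, of a finite system of linear algebraic equations. The system uses the derivatives of the pair up to order $\nu=\lfloor (k+1)/\kappa\rfloor$, where $k$ is the largest Kronecker index and $\kappa$ the smallest positive one. For no type can this order be lowered. Turiel's criterion for generic pairs in odd dimension is a particular case.

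We also show that natural tensor fields detect flatness when $\nu\leq 1$, and that they fail to do so for a Kronecker type in dimension eight.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Throughout, manifolds and tensor fields are either real of class $C^\infty$ or complex holomorphic. No analyticity is assumed in the real case.

Two compatible Poisson structures $\La,\La_1$ form a Poisson pair, a notion that goes back to Magri \cite{MA} and to Gelfand and Dorfman \cite{GD}. The pair is flat if it has constant coefficients in suitable local coordinates. An obvious necessary condition is that the pair define a $G$-structure, that is, that its algebraic type be the same at all points. For symplectic pairs Turiel proved that this is also sufficient \cite{TU1}. In the presence of Kronecker blocks it is not.

For pairs with Kronecker blocks only, flatness is equivalent to that of the associated web, or to the existence of enough Casimir functions depending polynomially on the parameter of the pencil \cite{GZ1,GZ3,ZA,TU2}. This replaces the question by a system of partial differential equations. Criteria that can be checked by computation are known in corank one. Izosimov found the obstruction in dimension three \cite{IZ1} and showed that a generic pair in odd dimension is flat exactly when it has a local invariant density \cite{IZ2}. Turiel \cite{TU4} represents the pair by forms $\omega,\omega_1$ of codegree two and proves that, in odd dimension at least five, a generic pair is flat if and only if $d\omega=\lambda\wedge\omega$ and $d\omega_1=\lambda\wedge\omega_1$ for some $1$-form $\lambda$. For analytic pairs of corank one he allows Jordan blocks as well. In higher corank an invariant density is not enough \cite{IZ2}. When all the Kronecker blocks have the same dimension, Kry\'nski has constructed a canonical connection for the web \cite{KR}. We know of no such criterion for blocks of arbitrary dimensions.

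Here we give a criterion for all Poisson pairs. Suppose that the pair defines a $G$-structure, with Kronecker blocks of dimensions $2k_1+1,\dots,2k_r+1$ and any Jordan blocks. Let $\kappa$ be the smallest positive $k_a$ and set
$$\nu=\left\lfloor\frac{1+\max k_a}{\kappa}\right\rfloor .$$
Theorem \ref{teo-1} states that the pair is flat if and only if, at each point, it agrees up to order $\nu$ with a flat pair, and that this can be tested by solving a system of linear algebraic equations. Theorem \ref{teo-3} states that, whatever the type, order $\nu-1$ is not enough. In corank one $\nu=2$ for a block of dimension three and $\nu=1$ for larger blocks, which accounts for the difference between \cite{IZ1} and \cite{TU4}. In corank two $\nu$ is already unbounded.

When $\nu\leq1$ the criterion has the same shape as Turiel's, with a matrix of $1$-forms in place of $\lambda$ (theorem \ref{teo-2}). His theorem follows, together with its extension to smooth pairs with Jordan blocks (corollary \ref{cor-1}).

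Gelfand and Zakharevich conjectured \cite{GZ3} that, for each Kronecker type, flatness amounts to the vanishing of finitely many natural tensor fields. In section \ref{sec-7}, where the word natural is given a precise meaning, we prove this for $\nu\leq 1$ and disprove it for the type with two blocks of dimensions three and five.

Section \ref{sec-2} contains the linear algebra. Section \ref{sec-3} passes from the pointwise condition to Casimir functions, and section \ref{sec-4} splits off the Jordan blocks. The criteria are proved in section \ref{sec-5} and their sharpness in section \ref{sec-6}.

\section{Preliminaries}\label{sec-2}

Let $\K=\R$ or $\C$, and let $(\La,\La_1)$ be a Poisson pair on a connected manifold $M$. Thus $\La_t=\La+t\La_1$ is Poisson for every $t$. We write $\La\alpha$ for $\La(\alpha,\cdot)$, and $\{\,,\}$, $\{\,,\}_1$ for the two brackets. Unless otherwise specified, the words \emph{polynomial} and \emph{degree} refer to $t$. A polynomial of negative degree is zero.

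By the Jordan--Kronecker theorem \cite{GZ2,TH}, a pair of bi-vectors on a vector space is a direct sum of blocks, unique up to isomorphism. A \emph{Kronecker block of index} $k\geq 0$ has coordinates $z_0,\dots,z_k,y_1,\dots,y_k$, and
\begin{equation}\label{eq-kr}
\La_t=\sum_{j=1}^k(\pa_{z_j}-t\pa_{z_{j-1}})\wedge\pa_{y_j}.
\end{equation}
Its kernel is spanned by $\sum_j t^jdz_j$. The other blocks form the \emph{symplectic factor}, on which $\La_t$ is invertible for almost all $t$. Over $\C$ this factor is a sum of \emph{Jordan blocks}. The one of size $n$ and eigenvalue $c$ is
$$\La_t=\sum_{j=1}^n\bigl((t-c)\pa_{u_j}+\pa_{u_{j+1}}\bigr)\wedge\pa_{v_j},\qquad \pa_{u_{n+1}}=0,$$
and for $c=\infty$ one exchanges $\La$ and $\La_1$ in the block with $c=0$. A pair without symplectic factor is called \emph{Kronecker}.

As in \cite{TU4}, $(\La,\La_1)$ is \emph{a $G$-structure} if the algebraic pairs $(\La,\La_1)(q)$, $q\in M$, are all isomorphic. Every flat pair is a $G$-structure, and \emph{we assume from now on that our pair is one}. It is \emph{flat to order $l$ at $q$} if, in some coordinates, it has the same $l$-jet at $q$ as a constant pair. This is the notion of $l$-flatness from the theory of $G$-structures \cite{GU}.

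Let $k_1,\dots,k_r$ be the Kronecker indices, so that $r$ is the corank of the pair. Let $\kappa$ be the smallest positive index, with $\kappa=\infty$ if there is none. Set
$$\nu_a=\left\lfloor\frac{k_a+1}{\kappa}\right\rfloor,\qquad \nu=\max_a\nu_a ,$$
with $\nu=0$ if $r=0$.

A \emph{minimal basis} is a family of polynomials $\theta_a(t)=\sum_{j=0}^{k_a}t^j\theta_{a,j}$, $a=1,\dots,r$, such that $\La_t\theta_a(t)=0$ and the $1$-forms $\theta_{a,j}$ are linearly independent at every point. Minimal bases exist locally. Indeed, the values of the pair lie in a single orbit of the linear group, so the pair is constant in some local coframe. For a multi-index $I=(I_1,\dots,I_r)$ let $\theta^I=\prod\theta_a^{I_a}$ be the symmetric product, and set $w(I)=\sum I_ak_a$.

\begin{lemma}\label{lem-1}
Let $H(t)$ be a polynomial with values in $S^lT_q^*M$, $l\geq 1$, such that $i_vH(t)=0$ for all $t$ and all $v\in\Img\La_t(q)$. Then $H=\sum_{|I|=l}c_I\theta^I$ for unique polynomials $c_I(t)$, and $\deg H=\max_I(\deg c_I+w(I))$.
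\end{lemma}

\begin{proof}
For almost all $t$ the $\theta_a(t)$ form a basis of $\Ker\La_t$, so $H(t)=\sum c_I(t)\theta^I(t)$ for unique scalars $c_I(t)$. Choose vectors $e_{a,j}$ dual to the $\theta_{a,j}$, and regard $H(t)$ as a function on $T_qM$. Its value at $\sum\zeta_ae_{a,0}$ is $\sum c_I(t)\zeta^I$, so each $c_I$ is a polynomial. Its value at $\sum\zeta_ae_{a,k_a}$ is $\sum c_I(t)t^{w(I)}\zeta^I$, so $\deg c_I+w(I)\leq\deg H$. The opposite inequality for the maximum is clear.
\end{proof}

In particular two minimal bases are related by $\theta_a=\sum_b g_{ab}\theta'_b$, where $\deg g_{ab}\leq k_a-k_b$. The $\theta_a$ with $k_a=0$ span $\Ker\La\cap\Ker\La_1$, which is the annihilator of the distribution
$$D=\Img\La+\Img\La_1 .$$

\begin{lemma}\label{lem-2}
Let $\rho(t)$ be a polynomial of degree at most $\kappa-2$ whose coefficients are $2$-forms on $T_qM$. If the restriction of $\rho(t)$ to $\Img\La_t$ vanishes for every $t$, then so does its restriction to $D$.
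\end{lemma}

\begin{proof}
By lemma \ref{lem-1}, a polynomial covector of degree less than $\kappa$ that annihilates $\Img\La_t$ for all $t$ annihilates $D$. Applying this to $\rho(t)(\La_t\alpha,\cdot)$, $\alpha\in T^*_qM$, gives $\rho(t)(\La_t\alpha,v)=0$ for $v\in D$. Now apply it to $\rho(t)(v,\cdot)$.
\end{proof}

A \emph{Casimir polynomial} is a polynomial $f(t)$, with functions as coefficients, such that $\La_tdf(t)=0$. Our criterion asks for Casimir polynomials only up to a finite order at one point. Fix a minimal basis about $q$.

\medskip
\noindent\textbf{Condition (L) at $q$.} \emph{For each $a$ there is a polynomial $f(t)$ of degree at most $k_a$, with functions as coefficients, such that}
$$df(t)(q)=\theta_a(t)(q),\qquad j_q^{\nu_a}\bigl(\La_tdf(t)\bigr)=0 .$$

In any coordinates this is a finite system of linear algebraic equations. The unknowns are the derivatives at $q$, of orders $2,\dots,\nu_a+1$, of the coefficients of $f$.

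\begin{proposition}\label{pro-1}
If the pair is flat to order $\nu$ at $q$, then condition (L) holds at $q$ for every minimal basis.
\end{proposition}

\begin{proof}
Use coordinates in which the pair is constant up to order $\nu$ at $q$, and take for $f(t)$ the linear function with differential $\theta_a(t)(q)$.
\end{proof}

\section{Existence of Casimir polynomials}\label{sec-3}

The next proof uses the usual connection of a linear system of finite type \cite{SP}. The main point is to show that its curvature vanishes although only jets of order $\nu$ are controlled.

\begin{proposition}\label{pro-2}
Suppose that condition (L) holds, for some minimal basis, at every point near $p$. Then, near $p$, the distribution $D$ is involutive and there are Casimir polynomials $z_1(t),\dots,z_r(t)$ whose differentials form a minimal basis.
\end{proposition}

\begin{proof}
\emph{The indices equal to zero.} Let $k_a=0$. The $2$-form $d\theta_a$ vanishes on $\Img\La_t$, because $\theta_a$ annihilates the Hamiltonian vector fields of $\La_t$ and these are closed under the bracket. If $\kappa\geq2$, lemma \ref{lem-2} shows that $d\theta_a$ vanishes on $D$. If $\kappa=1$ then $\nu_a=1$; let $f$ be given by (L) at $q$. For sections $X,Y$ of $D$, the functions $Xf$ and $Yf$ have zero $1$-jet at $q$, so $\theta_a([X,Y])(q)=([X,Y]f)(q)=0$. In both cases $D$ is involutive. As $z_a$, $k_a=0$, we take independent first integrals of $D$.

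Both bi-vectors are tangent to the leaves of $D$. The pair induced on a leaf has the same blocks except those of index zero, and it inherits (L). For the rest of the proof, forms, jets and derivatives $\pa_i$ are taken along the leaves, and the first integrals are parameters. Thus all indices are at least $\kappa$. Casimir polynomials along the leaves, depending differentiably on the parameters, are Casimir polynomials on $M$.

We proceed by induction on the index. Let $k$ be one of the indices, and assume that $\theta_b=dz_b$ whenever $k_b<k$. Set
$$\mu=\lfloor k/\kappa\rfloor\geq1,\qquad \sigma=\lfloor(k+1)/\kappa\rfloor+1\in\{\mu+1,\mu+2\}.$$

\emph{The bundles of jets.} Let $R^l_q$ be the space of $l$-jets at $q$ of polynomials $f(t)$ of degree at most $k$ such that $j_q^{l-1}(\La_tdf(t))=0$; for $l=0$ there is no condition. Let $\mathfrak g^l_q$ be the kernel of $R^l_q\to R^{l-1}_q$, with $\mathfrak g^0_q=R^0_q$. By lemma \ref{lem-1}, $\mathfrak g_q^l$ has the basis
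$$t^j\theta^I(t),\qquad |I|=l,\quad j\geq0,\quad j+w(I)\leq k .$$
In particular $\mathfrak g_q^l=0$ for $l>\mu$.

Each of these basis elements is the $l$-jet of an element of $R_q^\sigma$. For $\theta_a$ with $k_a=k$ this is condition (L), after subtracting from $f$ its value at $q$. All the other elements involve only indices $k_b<k$, and they are the leading terms of the Casimir polynomials
$$t^j\prod_b\bigl(z_b(t)-z_b(t)(q)\bigr)^{I_b}.$$
It follows that $R^\sigma_q\to R^l_q$ is onto for $l\leq\sigma$, and that $\dim R_q^l=\sum_{i\leq l}\dim\mathfrak g_q^i$ does not depend on $q$. So the $R^l$, $l\leq\sigma$, are vector bundles, and the maps $R^\sigma\to R^{\mu+1}\to R^\mu$ are isomorphisms.

\emph{The connection.} Write a section of $R^l$ as $u=(u_\alpha)_{|\alpha|\leq l}$, where $u_\alpha$ stands for $\pa^\alpha f$, and set
$$(S_iu)_\alpha=\pa_iu_\alpha-u_{\alpha+i},\qquad|\alpha|\leq l-1 .$$
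Then $S_iu$ is a section of $R^{l-1}$. To see this, let $E_\beta(u)=0$ be the equation $\pa^\beta(\La_tdf)=0$; then $E_\beta(S_iu)=\pa_i(E_\beta(u))-E_{\beta+i}(u)=0$ for $|\beta|\leq l-2$. For a section $u$ of $R^\mu$ let $\tilde u$ be its lift to $R^{\mu+1}$. The formula $\nabla_iu=S_i\tilde u$ defines a connection on $R^\mu$ along the leaves. Let $\Theta_{ij}=[\nabla_i,\nabla_j]$ be its curvature. For $|\alpha|\leq\mu-1$,
\begin{equation}\label{eq-sym}
(\nabla_i\nabla_ju)_\alpha=\pa_i\pa_j\tilde u_\alpha-\pa_i\tilde u_{\alpha+j}-\pa_j\tilde u_{\alpha+i}+\tilde u_{\alpha+i+j},
\end{equation}
which is symmetric in $i,j$. Hence $\Theta_{ij}$ takes its values in $\mathfrak g^\mu$. We claim that $\Theta=0$.

If $\sigma=\mu+2$, take for $\tilde u$ the lift to $R^{\mu+2}$. Then $S_j\tilde u$ is the lift of $\nabla_ju$ to $R^{\mu+1}$, so \eqref{eq-sym} holds for $|\alpha|=\mu$ too, and $\Theta=0$.

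If $\sigma=\mu+1$, then $k+1<(\mu+1)\kappa$, that is,
\begin{equation}\label{eq-gap}
k-\mu\kappa\leq\kappa-2 .
\end{equation}
The Bianchi identity reads $\sum\nabla_l\Theta_{ij}u=\sum\Theta_{ij}\nabla_lu$, with cyclic sums over $i,j,l$. The right side lies in $\mathfrak g^\mu$. Taking components with $|\alpha|=\mu-1$ gives $\sum(\Theta_{ij}u)_{\alpha+l}=0$. In other words, the $\mathfrak g^\mu$-valued $2$-form $T=\Theta u$ satisfies
$$i_{v_3}T(v_1,v_2)+i_{v_1}T(v_2,v_3)+i_{v_2}T(v_3,v_1)=0 .$$
Fix $t$ and take $v_1,v_2\in\Img\La_t$. The last two terms vanish at $t$, by the definition of $\mathfrak g^\mu$. As $v_3$ is arbitrary and $\mu\geq1$, we get $T(v_1,v_2)(t)=0$. Now write $T=\sum_{|I|=\mu}\rho_I(t)\otimes\theta^I(t)$. The $2$-form $\rho_I(t)$ vanishes on $\Img\La_t$, and by \eqref{eq-gap} its degree is at most $k-w(I)\leq\kappa-2$. Lemma \ref{lem-2} gives $\rho_I=0$, which proves the claim.

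For each $a$ with $k_a=k$, choose an element of $R^\mu_p$ whose first derivative is $\theta_a(p)$. Extend it to a transversal to the leaves, and then to a parallel section $u$. Since $\nabla u=0$, this section is the jet of $z_a=u_0$, and $z_a$ is a Casimir polynomial of degree at most $k$. As $dz_a(p)=\theta_a(p)$, replacing these $\theta_a$ by $dz_a$ gives a minimal basis near $p$. The $\theta_a$ of larger index have not been changed, so they still satisfy (L), and the induction continues.
\end{proof}

\section{The Jordan blocks}\label{sec-4}

In the analytic category the next proposition is a consequence of two theorems of Turiel: the product theorem \cite{TU3} and the classification of symplectic pairs \cite{TU1}. He also showed that the product theorem fails in class $C^\infty$, and announced a smooth version for $G$-structures of corank one \cite[remark 2]{TU4}. We need the smooth case in any corank. The proof below is modelled on that of Weinstein's splitting theorem \cite{WE}, with truncated power series as coefficients.

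\begin{proposition}\label{pro-3}
If $D$ is involutive, then locally the pair is the product of a Kronecker pair and a symplectic pair with constant coefficients.
\end{proposition}

\begin{proof}
A linear change of $(\La,\La_1)$ allows us to assume that $\infty$ is not an eigenvalue. It suffices to split off one non-trivial constant symplectic factor, since the other factor is again a $G$-structure with involutive $D$. We work with germs at a point $p$.

Let $c$ be an eigenvalue, and let $n$ be the \emph{smallest} size of a Jordan block with this eigenvalue. If $c\notin\K$, functions and vector fields will be complex valued. Put $P=\La_c$ and $\ep=t-c$, so that $\La_t=P+\ep\La_1$. The distribution $E=\Img P$ is involutive and of constant rank. Let $\mathcal O$ be the ring of functions $f$ with $Pdf=0$. We shall use three facts.
\begin{enumerate}
\item[(a)] The differentials of the elements of $\mathcal O$ span $\Ker P$.
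\item[(b)] A section $X$ of $E$ with $L_XP=0$ equals $Pdg$ for some function $g$.
\item[(c)] Let $Y$ be tangent to $D$, with $L_YP=0$ and $(Yg)(p)\neq0$ for some $g\in\mathcal O$. Then $Y\colon\mathcal O\to\mathcal O$ is onto.
\end{enumerate}
If $c\in\K$, they follow from the theorem of Frobenius, the Poincar\'e lemma along $E$, and the straightening of $Y$ on the space of leaves. For (b), note that $L_{P\xi}P=0$ means that $\xi$ is closed along $E$.

If $c\notin\K$, then $E+\bar E=D\otimes\C$ is an involutive subbundle. In this situation Nirenberg's complex Frobenius theorem \cite{NI} provides real coordinates $x,s$ and complex coordinates $w$ such that $E$ is spanned by the $\pa_x$ and the $\pa_{\bar w}$. Thus $\mathcal O$ consists of the smooth functions of $(w,s)$ that are holomorphic in $w$, whence (a). Fact (b) is the Poincar\'e--Dolbeault lemma for $d_x+\bar\pa_w$, with parameters $s$. In (c), $Y$ acts on $\mathcal O$ as a non-vanishing holomorphic vector field in $w$, depending smoothly on $s$, and can be straightened.

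At each point, the form $\La_t$ is congruent over $\C[[\ep]]$ to the direct sum of an invertible form, a zero form, and one form $\ep^{n_i}e\wedge e'$ for each Jordan block of eigenvalue $c$ and size $n_i\geq n$. This has two consequences.
\begin{enumerate}
\item[(d)] Each $\xi_0\in\Ker P$ extends to a series $\xi=\xi_0+\ep\xi_1+\cdots$ with $\La_t\xi\equiv0\bmod\ep^n$.
\item[(e)] For two such series, the value of $\ep^{-n}\La_t(\xi,\eta)$ at $\ep=0$ depends only on $\xi_0,\eta_0$, and it is a non-zero form on $\Ker P$.
\end{enumerate}

Let $\mathcal C$ be the space of polynomials $f=\sum_{j<n}f_j\ep^j$ with $\La_tdf\equiv0\bmod\ep^n$. For $f\in\mathcal C$ one has exactly
$$\La_tdf=\ep^nY_f,\qquad Y_f=\La_1df_{n-1}.$$
Hamiltonian vector fields preserve $\La_t$, so $Y_f$ preserves both $\La$ and $\La_1$.

\emph{Every $f_0\in\mathcal O$ is the constant term of an element of $\mathcal C$.} Suppose that $f=f_0+\dots+f_{j-1}\ep^{j-1}$, $1\leq j<n$, satisfies $\La_tdf=\ep^jX$, where $X=\La_1df_{j-1}$. As above, $X$ preserves $\La$ and $\La_1$. For $\xi$ as in (d),
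$$\ep^j\xi(X)=\La_t(df,\xi)\equiv0\bmod\ep^n,$$
so $\xi_0(X)=0$. Thus $X$ is a section of $E$, and by (b) there is $f_j$ with $Pdf_j=-X$. The assertion follows by induction on $j$.

By this assertion, (a) and (e), there are $u\in\mathcal C$ and $g\in\mathcal O$ with $(Y_ug)(p)\neq0$. The field $Y_u$ acts on $\mathcal C$ coefficientwise. Filter $\mathcal C$ by the order of vanishing in $\ep$. The assertion just proved shows that each of the $n$ successive quotients is $\mathcal O$. By (c), $Y_u\colon\mathcal C\to\mathcal C$ is onto. Choose $v\in\mathcal C$ with $Y_uv=1$.

For $f,g\in\mathcal C$, subtracting the brackets of $f(\ep)$ and $g(\delta)$ for $\La_{c+\ep}$ and $\La_{c+\delta}$ gives
$$(\ep-\delta)\{f(\ep),g(\delta)\}_1=\ep^nY_fg(\delta)+\delta^nY_gf(\ep).$$
Setting $\delta=\ep$ shows that $Y_gf=-Y_fg$. Hence $Y_uu=Y_vv=0$ and $Y_vu=-1$. The same identity now yields
$$\{u_i,u_j\}_1=\{v_i,v_j\}_1=0,\qquad
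\sum_{i,j}\ep^i\delta^j\{u_i,v_j\}_1=\frac{\ep^n-\delta^n}{\ep-\delta}.$$
So the vector space $U$ spanned by the $u_i$ and $v_i$ has dimension $2n$ and the following properties.
\begin{enumerate}
\item[(i)] The bracket $\{\,,\}_1$ is constant and non-degenerate on $U$.
\item[(ii)] There is an endomorphism $T$ of $U$ with $\La df=\La_1d(Tf)$ for $f\in U$.
\item[(iii)] The vector fields $\La_1df$, $f\in U$, preserve $\La$ and $\La_1$.
\end{enumerate}
In (ii), $Tu_j=-cu_j-u_{j-1}$ with $u_{-1}=0$, and likewise for $v_j$. In (iii), $\La_1du_j$ equals $-Pdu_{j+1}$ if $j<n-1$ and $Y_u$ if $j=n-1$.

If $c\notin\K$, then for $f\in U$ and $g\in\bar U$ we have $\{Tf,g\}_1=\{f,g\}=\{f,\bar Tg\}_1$. Since $T$ and $\bar T$ have no common eigenvalue, $\{U,\bar U\}_1=0$. In this case we replace $U$ by the space of real functions in $U\oplus\bar U$, which still satisfies (i)--(iii).

By (i), the fields $\La_1df$, $f\in U$, commute and span a complement to the tangent space of the level sets of $U$. Take as coordinates a basis $\phi$ of $U$ and independent common first integrals $\psi$ of these fields. For both structures, the brackets between the $\phi$ are constant and those between $\phi$ and $\psi$ vanish, by (i) and (ii). By (iii) the brackets between the $\psi$ depend only on $\psi$. This is the required splitting.
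\end{proof}

\section{The flatness criteria}\label{sec-5}

The last ingredient is known. It says that a Kronecker pair with a flat web is flat; see \cite{GZ3} for analytic pairs of corank one and \cite[theorem 3.2]{TU2} in general. We include a short proof. It rests on the theorem of Ehrenpreis, Malgrange and Palamodov \cite{EH,PA}: if $A,C$ are matrices of constant coefficient operators, and the rows of $C$ generate the relations between the rows of $A$, then on a convex open set the system $Ah=B$ has a smooth (holomorphic) solution for every smooth (holomorphic) $B$ with $CB=0$.

\begin{proposition}\label{pro-4}
A Kronecker pair that has a minimal basis of the form $dz_1(t),\dots,dz_r(t)$ is flat.
\end{proposition}

\begin{proof}
Write $z_a(t)=\sum_jt^jz_{a,j}$, and let $\alpha,\beta$ run over the pairs $(a,j)$ with $1\leq j\leq k_a$. By lemma \ref{lem-1}, the $dz_{a,j}$ span at each point the same space as the $dz_j$ of the models \eqref{eq-kr}. So the $z_{a,j}$ are in involution for both brackets, and the fields $X_{a,j}=\La dz_{a,j}=-\La_1dz_{a,j-1}$ form a commuting frame of the fibres of $z$. These fields preserve both structures. Choose coordinates $(z,y)$ with $X_\alpha=\pa_{y_\alpha}$. Then
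$$\La_t=\sum_\alpha W_\alpha\wedge\pa_{y_\alpha}+\sum_{\alpha<\beta}B_{\alpha\beta}\,\pa_{y_\alpha}\wedge\pa_{y_\beta},\qquad W_{a,j}=\pa_{z_{a,j}}-t\pa_{z_{a,j-1}},$$
where $B_{\alpha\beta}$ depends only on $z$ and $t$, and has degree at most one.

In the exterior algebra on symbols $e_\alpha$, put $B=\sum_{\alpha<\beta} B_{\alpha\beta}e_\alpha\wedge e_\beta$ and $d_t=\sum e_\alpha\wedge W_\alpha$. The Jacobi identity gives $d_tB=0$. Replacing $y_\alpha$ by $y_\alpha+h_\alpha(z)$ changes $B$ into $B-d_th$, where $h=\sum h_\alpha e_\alpha$. So we must solve $d_th=B$ with $h$ independent of $t$.

Suppose first that $B$ is polynomial in $z$. The $W_\alpha$ and the $\pa_{z_{a,0}}$ form a basis of the constant vector fields over $\K[t]$. Likewise the $t^{-1}W_\alpha$ and the $\pa_{z_{a,k_a}}$ form a basis over $\K[t^{-1}]$. The Poincar\'e lemma for polynomials therefore gives $B=d_th_+=d_th_-$, with $h_\pm$ defined over $\K[t^{\pm1}]$, and then $h_+-h_-=d_tg$, with $g$ defined over $\K[t,t^{-1}]$. Write $g=g_++g_-$, where $g_-$ collects the negative powers of $t$. Then
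$$h=h_+-d_tg_+=h_-+d_tg_-$$
contains neither negative nor positive powers of $t$, and $d_th=B$.

Thus the complex formed by the operators $A\colon h\mapsto d_th$ and $C\colon B\mapsto d_tB$ is exact on polynomials in $z$. Both operators are homogeneous of order one, with constant coefficients. Dualizing degree by degree shows that the rows of $C$ generate the relations between the rows of $A$. The theorem quoted above finishes the proof.
\end{proof}

\begin{theorem}\label{teo-1}
Let $(\La,\La_1)$ be a smooth or holomorphic Poisson pair, of any corank, that defines a $G$-structure. The following are equivalent.
\begin{enumerate}
\item The pair is flat.
\item The pair is flat to order $\nu$ at every point.
\item About every point there is a minimal basis for which the linear system (L) is solvable at each point of its domain.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by proposition \ref{pro-1}. Assume (3). By proposition \ref{pro-2}, $D$ is involutive and there is a local minimal basis $dz_1(t),\dots,dz_r(t)$. By proposition \ref{pro-3}, the pair is locally the product of a Kronecker pair and a constant symplectic one. On the second factor $\La_t$ is invertible for almost all $t$, so the $z_a(t)$ are functions on the first factor. This factor is flat by proposition \ref{pro-4}.
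\end{proof}

When there is a positive index, the inequality $\nu\leq1$ means that $\max k_a\leq2\kappa-2$. It holds, for instance, if the indices are all equal and at least two, or if they are at least three and differ by at most one.

\begin{theorem}\label{teo-2}
Let $(\La,\La_1)$ define a $G$-structure with $\nu\leq1$, and let $\theta_1,\dots,\theta_r$ be a minimal basis. Then the pair is flat if and only if there exist, locally, polynomials $\lambda_{ab}(t)$, with $1$-forms as coefficients, such that
\begin{equation}\label{eq-lambda}
d\theta_a(t)=\sum_{b=1}^r\lambda_{ab}(t)\wedge\theta_b(t),\qquad\deg\lambda_{ab}\leq k_a-k_b .
\end{equation}
It is enough that \eqref{eq-lambda} be solvable at each point separately.
\end{theorem}

\begin{proof}
A flat pair has a minimal basis $dz_1,\dots,dz_r$. Then $\theta=g\,dz$, where the entries $(a,b)$ of $g$ and $g^{-1}$ have degree at most $k_a-k_b$. The matrix $\lambda=dg\,g^{-1}$ satisfies \eqref{eq-lambda}.

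Conversely, suppose that \eqref{eq-lambda} holds at $q$. Choose polynomials $\ell_{ab}(t)$ of degree at most $k_a-k_b$, whose coefficients are functions vanishing at $q$, such that $d\ell_{ab}(q)=\lambda_{ab}(q)$. The form $\tilde\theta_a=\theta_a-\sum_b\ell_{ab}\theta_b$ has degree at most $k_a$ and satisfies $\La_t\tilde\theta_a=0$ and $d\tilde\theta_a(q)=0$. Hence $j^1_q\tilde\theta_a=j^1_qdf$ for some $f$ of degree at most $k_a$. As $\nu_a\leq1$, this $f$ solves (L) at $q$, and theorem \ref{teo-1} applies.
\end{proof}

Let $\Omega$ be a volume form, and put $\omega=i_\La\Omega$ and $\omega_1=i_{\La_1}\Omega$. Up to sign, $(\omega,\omega_1,\Omega)$ represents the pair in the sense of \cite{TU4}.

\begin{corollary}\label{cor-1}
Let $(\La,\La_1)$ define a $G$-structure of corank one on a manifold of dimension $2n+1\geq3$. If its Kronecker block does not have dimension three, the pair is flat if and only if there is, locally, a $1$-form $\lambda$ with $d\omega=\lambda\wedge\omega$ and $d\omega_1=\lambda\wedge\omega_1$. If the block has dimension three, the same is true with $\lambda$ required to be closed.
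\end{corollary}

\begin{proof}
Multiplying $\Omega$ by $e^g$ changes $\lambda$ into $\lambda+dg$. In flat coordinates one can take $\lambda=0$, so the conditions are necessary.

For the converse put $\tau(t)=(i_{\La_t})^n\Omega$. Since $\La_t$ is Poisson, $[d,i_{\La_t}]$ commutes with $i_{\La_t}$. Therefore
$$d\tau=n\,(i_{\La_t})^{n-1}d(\omega+t\omega_1).$$
Given $q$, rescale $\Omega$ so that $\lambda(q)=0$; then $d\tau(q)=0$. Undoing the rescaling shows that $d\tau=\lambda\wedge\tau$ at $q$. By the algebraic model, $\tau=\chi(t)\theta(t)$, where $\theta$ is a minimal basis and $\chi$ is the product of the factors $(t-c)^{n_i}$ over the Jordan blocks with finite eigenvalue. The coefficients of $\chi$ are constant, so $d\theta=\lambda\wedge\theta$. If the index is not one, then $\nu\leq1$ and theorem \ref{teo-2} applies. If $\lambda=dg$, then $e^{-g}\theta$ is a closed minimal basis, so (L) holds whatever the index.
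\end{proof}

Without Jordan blocks, and in dimension at least five, this is theorem 1 of \cite{TU4}. With them it gives the smooth form of theorem 2 of \cite{TU4}, announced there in remark 2.

\section{The order cannot be lowered}\label{sec-6}

\begin{theorem}\label{teo-3}
For every algebraic type with $\nu\geq1$ there is a Poisson pair of this type that is flat to order $\nu-1$ at every point and is not flat. If at least two indices are positive, the pair can be chosen with a volume form invariant under the Hamiltonian flows of both structures.
\end{theorem}

\begin{proof}
If the product of a Kronecker pair and a constant pair is flat, then restricting its Casimir polynomials to the first factor shows, by proposition \ref{pro-4}, that this factor is flat. So it suffices to treat a single block of positive index, and a couple of blocks of indices $\kappa$ and $k=\max k_a$.

For a single block of index at least two we have $\nu=1$, and any non-flat generic pair will do. The truncated algebras of \cite{TU4} provide one in each dimension. For a single block of index one we have $\nu=2$. Consider
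$$\La_t=(\pa_{x_1}-te^{\varphi(x_0,x_1)}\pa_{x_0})\wedge\pa_y .$$
A Casimir polynomial $f_0+tf_1$ satisfies $f_0=f_0(x_0)$, $f_1=f_1(x_1)$ and $f_1'=e^\varphi f_0'$. So the pair is flat exactly when $\pa_{x_0}\pa_{x_1}\varphi=0$. For $\varphi=x_0x_1$ it is not flat, but it becomes flat when $\varphi$ is replaced by its first order Taylor polynomial at any point.

Now take two blocks, of indices $1\leq\kappa\leq k$. The following construction is suggested by the twistor description of webs \cite{GZ2}. Use coordinates $x_0,\dots,x_\kappa$, $z_0,\dots,z_k$, $y_1,\dots,y_\kappa$, $y'_1,\dots,y'_k$, and write $x(t)=\sum t^jx_j$ and $z(t)=\sum t^jz_j$. Given a polynomial $\Phi(t,\zeta)$ in two variables, expand $\Phi(t,x(t))=\sum_ig_i(x)t^i$ and set
\begin{gather*}
V_j=\pa_{x_j}-t\pa_{x_{j-1}}-tb_j\pa_{z_k},\qquad b_j=\pa_{x_j}g_{k+2},\qquad W_j=\pa_{z_j}-t\pa_{z_{j-1}},\\
\La_t^\Phi=\sum_{j=1}^\kappa V_j\wedge\pa_{y_j}+\sum_{j=1}^kW_j\wedge\pa_{y'_j},\qquad
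F=z(t)+\sum_{i\geq k+2}g_it^{i-1}.
\end{gather*}
From $\pa_{x_j}g_i=\pa_{x_{j-1}}g_{i-1}$ we get $V_jF=W_jF=0$. The bracket $[V_i,V_j]$ is a multiple of $\pa_{z_k}$ that annihilates $F$, so it is zero. The other brackets vanish trivially. Hence $\La_t^\Phi$ is Poisson, and $F$ and $x(t)$ are Casimir polynomials. All these vector fields are divergence free, so the standard volume form is invariant.

The corank of $\La^\Phi_t$ is two, and its kernel is spanned by
$$dx(t)\qquad\text{and}\qquad dz(t)-\sum_{0\leq j<i\leq\kappa}b_i\,t^{k+1+j-i}dx_j .$$
These polynomials have degrees $\kappa$ and $k$, and their coefficients are independent. By the argument of lemma \ref{lem-1} the indices are $\kappa$ and $k$ at every point. The dimension leaves no room for Jordan blocks.

\emph{If $\Phi$ has degree at most $\nu$ in $\zeta$, the pair is flat.} Write $\Phi=\Phi(0,\zeta)+t\Psi(t,\zeta)$. The polynomial $\Phi(0,x(t))$ has degree at most $\nu\kappa\leq k+1$, so it contributes nothing to $F$. Therefore the Casimir polynomial $F-\Psi(t,x(t))$ has degree $k$ and is of the form $z(t)+h(x,t)$. Together with $x(t)$ it satisfies the hypothesis of proposition \ref{pro-4}.

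Now let $\Phi=\zeta^{\nu+1}$. For a point $q$ put $\Phi_q=\zeta^{\nu+1}-(\zeta-x(t)(q))^{\nu+1}$, which has degree at most $\nu$ in $\zeta$. The functions $g_{k+2}$ attached to $\Phi$ and $\Phi_q$ have the same $\nu$-jet at $q$. So $\La^\Phi_t$ has the same $(\nu-1)$-jet at $q$ as the flat pair $\La_t^{\Phi_q}$.

Suppose that $\La_t^\Phi$ were flat at the origin. All the $b_j$ vanish there, so there would be a Casimir polynomial $f$ of degree at most $k$ with $df(0)=dz(t)$. Its restriction to $y=y'=0$ is annihilated by the $V_j$. Give the $x_j$ weight one and the $z_j$ weight $\nu+1$, so that the $V_j$ are homogeneous. The part of weight $\nu+1$ of the Taylor series of this restriction is then annihilated by the $V_j$. It equals $z(t)+h(x,t)$, where $h$ is homogeneous of degree $\nu+1$ in $x$ and has degree at most $k$ in $t$. Subtracting $F$ leaves a function of $x$ annihilated by all the $\pa_{x_j}-t\pa_{x_{j-1}}$. Hence
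$$h(x,t)=\sum_{i\geq k+2}g_i(x)t^{i-1}+c(t)\,x(t)^{\nu+1}.$$
Evaluating at $x=(1,0,\dots,0)$ shows that $c$ is a polynomial. Evaluating at $x=(0,\dots,0,1)$ gives $t^{N-1}+c(t)t^N$, where $N=(\nu+1)\kappa\geq k+2$. This has degree at least $k+1$, a contradiction.
\end{proof}

In particular, for the indices $(1,k)$ derivatives of order $k+1$ are needed. No flatness criterion of bounded order can hold in corank two.

\section{Natural tensor fields}\label{sec-7}

Fix an algebraic type. By a \emph{natural tensor field} we mean a rule that assigns a tensor field to every Poisson pair of this type, commutes with local diffeomorphisms, and whose value at a point depends continuously on a jet of the pair of some fixed finite order. With this meaning of the term, the conjecture of Gelfand and Zakharevich \cite{GZ3} asserts that each Kronecker type has finitely many natural tensor fields that vanish identically exactly for the flat pairs. They note there that it holds for a single block.

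\begin{theorem}\label{teo-4}
\begin{enumerate}
\item If $\nu\leq1$, flatness is equivalent to the vanishing of finitely many natural tensor fields of first order.
\item There is a nowhere flat Kronecker pair on $\K^8$, of indices $(1,2)$, with the following property. Every natural tensor field that vanishes for the flat pairs of this type vanishes identically for it.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\nabla$ be a local torsion-free connection. Adding to it a section $\Gamma$ of $S^2T^*M\otimes TM$ changes $(\nabla\La,\nabla\La_1)$ by $A\Gamma$, where $A$ is a bundle map that depends linearly on the pair. The rank $e$ of $A$ depends only on the type. The expression
$$K(\Gamma_1,\dots,\Gamma_e)=A\Gamma_1\wedge\dots\wedge A\Gamma_e\wedge(\nabla\La,\nabla\La_1)$$
does not depend on $\nabla$, so its components are natural tensor fields of first order. It vanishes at $q$ if and only if $\nabla\La(q)=\nabla\La_1(q)=0$ for some torsion-free $\nabla$. This means that the pair is flat to order one at $q$. Apply theorem \ref{teo-1}.

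(2) Keep the notation of section \ref{sec-6}, with $\kappa=1$ and $k=2$. Let $V$ be a vector field in the variables $(x,z)$ whose coefficients depend only on $x$ and, affinely, on $t$. It defines the Poisson pair
$$[V]=V\wedge\pa_{y_1}+W_1\wedge\pa_{y_1'}+W_2\wedge\pa_{y_2'}.$$
We use two changes of coordinates.
\begin{enumerate}
\item[(A)] $z_j\mapsto z_j+h_j(x)$ transforms $[V]$ into $[V+\sum_j(Vh_j)\pa_{z_j}]$.
\item[(B)] $y_1\mapsto y_1-c_1(x)y_1'-c_2(x)y_2'$ transforms $[V]$ into $[V-c_1W_1-c_2W_2]$.
\end{enumerate}
Let $V_0=\pa_{x_1}-t\pa_{x_0}$, and suppose that $V-V_0$ is a combination of the $\pa_{z_j}$. By (B), the germ of $[V]$ at the origin depends, up to isomorphism, only on the polynomial $a=V(z(t))$. By (A), we may add to $a$ any $V_0h$, where $h(x,t)$ has degree at most two in $t$ and vanishes at $x=0$.

Our pair is $\Pi=[V_0-4tx_1^3\pa_{z_2}]$, for which $a=-4t^3x_1^3$. It is the pair $\La_t^\Phi$ with $\Phi=\zeta^4$, so it has indices $(1,2)$ and is not flat at the origin. A translation changes $a$ by a combination of the $t^3x_1^j$, $j\leq2$, and
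$$V_0\bigl(t^{2-j}x(t)^{j+1}-t^3x_1^{j+1}\bigr)=-(j+1)t^3x_1^j .$$
The polynomial in parentheses has degree at most two. Hence all the germs of $\Pi$ are isomorphic. In particular $\Pi$ is nowhere flat, and it suffices to consider the origin.

Put $V_\ep=V_0-\frac32\ep tx_1^2\pa_{x_1}$. The pair $[V_\ep]$ has indices $(1,2)$ and tends to the flat pair $[V_0]$ as $\ep\to0$. For $\ep\neq0$ apply (A) with $\sum t^jh_j=x(t)^2/\ep$. The result is
$$\bigl[V_\ep+2\ep^{-1}(x_0W_1+x_1W_2)+Z\bigr],\qquad Z=-3tx_1^2(x_0\pa_{z_1}+x_1\pa_{z_2}).$$
Then apply (B) with $c_j=2x_{j-1}/\ep$ to obtain $[V_\ep+Z]$. Both changes are tangent to the identity at the origin. So, for every natural tensor field $K$,
$$K[V_\ep+Z](0)=K[V_\ep](0).$$
The pair $[V_0+Z]$ has
$$a=-3t^2x_0x_1^2-3t^3x_1^3=-4t^3x_1^3-V_0(t^2x_0x_1^3),$$
so its germ at the origin is isomorphic to that of $\Pi$. Letting $\ep\to0$ gives $K[V_0+Z](0)=K[V_0](0)$. If $K$ vanishes for flat pairs, it therefore vanishes for $\Pi$.
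\end{proof}

\begin{remark}
By theorem \ref{teo-1}, the $3$-jets of $\Pi$ do reveal that it is not flat. The obstruction cannot, however, be expressed by a natural tensor field defined on all pairs of its type. We have not determined all the types for which the conjecture holds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{EH} L. Ehrenpreis, \emph{Fourier analysis in several complex variables}, Wiley, New York, 1970.

\bibitem{GD} I. M. Gelfand and I. Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, \emph{Funct. Anal. Appl.} 13 (1979), 248--262.

\bibitem{GZ1} I. M. Gelfand and I. Zakharevich, Webs, Veronese curves, and bihamiltonian systems, \emph{J. Funct. Anal.} 99 (1991), 150--178.

\bibitem{GZ2} I. M. Gelfand and I. Zakharevich, On the local geometry of a bihamiltonian structure, in \emph{The Gelfand Mathematical Seminars 1990--1992}, Birkh\"auser, Boston, 1993, 51--112.

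\bibitem{GZ3} I. M. Gelfand and I. Zakharevich, Webs, Lenard schemes, and the local geometry of bihamiltonian Toda and Lax structures, \emph{Selecta Math.} 6 (2000), 131--183; arXiv:math/9903080.

\bibitem{GU} V. Guillemin, The integrability problem for $G$-structures, \emph{Trans. Amer. Math. Soc.} 116 (1965), 544--560.

\bibitem{IZ1} A. Izosimov, Curvature of Poisson pencils in dimension three, \emph{Differential Geom. Appl.} 31 (2013), 557--567; arXiv:1212.3298.

\bibitem{IZ2} A. Izosimov, Flat bi-Hamiltonian structures and invariant densities, \emph{Lett. Math. Phys.} 106 (2016), 1415--1427; arXiv:1302.2931.

\bibitem{KR} W. Kry\'nski, Geometry of isotypic Kronecker webs, \emph{Cent. Eur. J. Math.} 10 (2012), 1872--1888.

\bibitem{MA} F. Magri, A simple model of the integrable Hamiltonian equation, \emph{J. Math. Phys.} 19 (1978), 1156--1162.

\bibitem{NI} L. Nirenberg, A complex Frobenius theorem, in \emph{Seminars on Analytic Functions I}, Institute for Advanced Study, Princeton, 1957, 172--189.

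\bibitem{PA} V. P. Palamodov, \emph{Linear differential operators with constant coefficients}, Springer, Berlin, 1970.

\bibitem{SP} D. C. Spencer, Overdetermined systems of linear partial differential equations, \emph{Bull. Amer. Math. Soc.} 75 (1969), 179--239.

\bibitem{TH} R. C. Thompson, Pencils of complex and real symmetric and skew matrices, \emph{Linear Algebra Appl.} 147 (1991), 323--371.

\bibitem{TU1} F.-J. Turiel, Classification locale simultan\'ee de deux formes symplectiques compatibles, \emph{Manuscripta Math.} 82 (1994), 349--362.

\bibitem{TU2} F.-J. Turiel, On the local theory of Veronese webs, arXiv:1001.3098.

\bibitem{TU3} F.-J. Turiel, The local product theorem for bihamiltonian structures, arXiv:1107.2243.

\bibitem{TU4} F.-J. Turiel, Flatness of generic Poisson pairs in odd dimension, arXiv:1501.03932.

\bibitem{WE} A. Weinstein, The local structure of Poisson manifolds, \emph{J. Differential Geom.} 18 (1983), 523--557.

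\bibitem{ZA} I. Zakharevich, Kronecker webs, bihamiltonian structures, and the method of argument translation, \emph{Transform. Groups} 6 (2001), 267--300; arXiv:math/9908034.

\end{thebibliography}

\end{document}
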